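\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\RP}{\mathbf{RP}}
\newcommand{\seq}{S_{\mathrm{eq}}}
\renewcommand{\emptyset}{\varnothing}

\title{A pigeonhole proof that regional proximality is\\ the equicontinuous structure relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a minimal action of a commutative semigroup on a compact Hausdorff space, the regionally proximal relation equals the equicontinuous structure relation. We prove this from the definitions in under two pages. The main step, transitivity of regional proximality, comes from exchanging one vertex of a largest independent set in a graph. No measures, harmonic analysis, ultrafilters, enveloping semigroups or cube spaces are used. A second finite extremal argument gives the syndetic refinement of Blahodatna, Detmold, Glasscock and Le.
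\end{abstract}

\section{Introduction}

Let $S$ be a nonempty commutative semigroup acting by continuous maps on a nonempty compact Hausdorff space $X$. We do not assume that $S$ has an identity or is cancellative, that the maps are invertible, or that $X$ is metrizable. The system is \emph{minimal} if every orbit $Sx$ is dense. The semigroup acts diagonally on each $X^k$. For $A\subseteq X^k$ we write $s^{-1}A$ for the preimage, $SA=\bigcup_s sA$ and $S^{-1}A=\bigcup_s s^{-1}A$. We call $A$ \emph{invariant} if $SA\subseteq A$.

Let $\alpha,\beta$ range over the open subsets of $X^2$ that contain the diagonal. The system is \emph{equicontinuous} if for every $\beta$ there is an $\alpha$ with $S\alpha\subseteq\beta$. The \emph{regionally proximal relation} is
\[
\RP=\bigcap_\alpha\overline{S^{-1}\alpha}.
\]
A \emph{factor map} is a continuous equivariant surjection onto another compact Hausdorff $S$-system. The \emph{equicontinuous structure relation} $\seq$ is the set of pairs identified by every factor map onto an equicontinuous system. A set $P\subseteq S$ is \emph{syndetic} if there is a finite $F\subseteq S$ such that $Fg$ meets $P$ for every $g\in S$.

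We give new proofs of the main theorem of Blahodatna, Detmold, Glasscock and Le and of its refinement \cite[Theorems A and B]{BDGL}.

\begin{theorem}\label{A}
Let $S$ be a commutative semigroup and $X$ a minimal $S$-system. Then $\RP=\seq$. In particular, $\RP$ is an equivalence relation, and $X\to X/\RP$ is the largest equicontinuous factor of $X$.
\end{theorem}

\begin{theorem}\label{B}
Under the same hypotheses, $(x,y)\in\RP$ if and only if, for all nonempty open $V,W\subseteq X$ with $y\in V$, the set
$\{s\in S: sx\in W\text{ and }sV\cap W\ne\emptyset\}$ is syndetic.
\end{theorem}

\paragraph{Previous proofs.}
The proofs of Theorem~\ref{A} known to us, including those restricted to groups, are of four kinds.
\begin{enumerate}
\item \emph{Harmonic analysis.} Veech \cite{V68} treated abelian groups, using a variant of a theorem of Bogolyubov and F{\o}lner.

\item \emph{The algebraic theory of minimal flows.} This is the approach of Ellis and Keynes \cite{EK}. It covers all minimal group actions with dense minimal points in $X^2$, a result of Ellis and of Veech \cite[Theorem 2.6.2]{V77}.

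\item \emph{Invariant measures.} McMahon \cite{M} treated minimal group actions with an invariant measure; see also \cite[Chapter 9]{Aus}. Dai \cite[Theorem 1.4]{Dai} extended this to semigroups, and Theorem~\ref{A} follows from his result.

\item \emph{Cubes and ultrafilters.} The proof in \cite{BDGL}, following ideas of \cite{GGY}, studies an action of $S^2$ on $X^3$ through minimal left ideals and idempotents of $\beta(S^2)$.
\end{enumerate}
We regard the third as the simplest of these. It first obtains a regular invariant Borel probability measure $\mu$, by a fixed point theorem and the Riesz representation theorem. It then shows that, for a closed invariant $K\subseteq X^2$ with sections $K_x$, the pseudometric $\mu(K_x\mathbin\triangle K_y)$ is invariant and continuous, and deduces $\seq\subseteq\RP$. For the opposite inclusion, Dai uses earlier theorems that surjective equicontinuous semigroup actions are distal and invertible \cite[Corollary 2.9]{Dai}.

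\paragraph{What is new.}
The theorems are known, and our contribution is the proof. In place of the theories above it uses a folklore observation about graphs:
\begin{quote}
\emph{If two vertices can each replace the same member of a largest independent set, then they are equal or adjacent.}
\end{quote}
Indeed, otherwise we could put both in and get a larger independent set. We write $\RP$ as an intersection of graphs whose independent sets have bounded size. If $x$ and $z$ are regionally proximal to $y$, then a point near $x$ and a point near $z$ can each replace $y$ in one largest independent set. This gives transitivity (Lemma~\ref{exchange}), and the rest of Theorem~\ref{A} is a short compactness argument. To our knowledge this proof of transitivity is new, even for $\mathbb Z$-actions.

We quote no result from dynamics, not even the existence of minimal subsystems. The only result we quote is the one needed to regard $X/\RP$ as a system: the quotient of a compact Hausdorff space $X$ by an equivalence relation that is closed in $X^2$ is compact Hausdorff \cite[Chapter I, \S10.4]{Bou}. Our proof relies on commutativity, so it does not recover the noncommutative cases covered by the second and third methods.

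The supporting steps use familiar ideas. Lemma~\ref{commute} is the commutation trick from the theory of weak mixing; compare \cite[Proposition II.3]{F} and \cite{P}. The equality of forward and backward orbit closures in Lemma~\ref{graphs} appears in \cite{BDGL}, where it is derived from density of minimal points. The finite closed cover used to pass to the quotient appears in \cite{BDGL}, and in a similar form in \cite{Dai}.

\section{Proof of Theorem~\ref{A}}

From now on $X$ is minimal, and \textbf{``open'' means ``nonempty and open''}. Minimality has two immediate consequences.
\begin{itemize}
\item[(M1)] For each open $W\subseteq X$ there is a finite $F\subseteq S$ with $X=\bigcup_{f\in F}f^{-1}W$, by compactness.
\item[(M2)] Each $s\in S$ is surjective, since $sX$ is closed and, by commutativity, invariant.
\end{itemize}
For $A,B\subseteq X^k$ put $N(A,B)=\{s\in S:A\cap s^{-1}B\neq\emptyset\}$.

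\begin{lemma}\label{commute}
\textup{(a)} For open $A,B,C,D\subseteq X$,
\[
N(A,B)\cap N(C,D)\ne\emptyset\iff N(A,C)\cap N(B,D)\ne\emptyset .
\]
\textup{(b)} For each open $B\subseteq X^k$ there is an open $Z\subseteq X$ with $N(Z,Z)\subseteq N(B,B)$.
\end{lemma}

\begin{proof}
(a) Let $s\in N(A,B)\cap N(C,D)$. Pick $a\in A\cap s^{-1}B$ and then $t\in S$ with $ta\in C\cap s^{-1}D$. Then $t$ maps $a\in A$ into $C$ and $sa\in B$ into $D$. For the converse, interchange $B$ and $C$.

(b) Fix $x\in X$ and choose $t_1,\dots,t_k\in S$ with $(t_1x,\dots,t_kx)\in B$. The map $\varphi=(t_1,\dots,t_k)\colon X\to X^k$ is continuous and commutes with $S$. Take $Z=\varphi^{-1}B$.
\end{proof}

For open $W\subseteq X$ define
\[
E_W=\overline{S^{-1}(W\times W)}.
\]
This relation is closed and symmetric. By (M1) it is a neighbourhood of the diagonal.

\begin{lemma}\label{graphs}
Let $U,V,W\subseteq X$ be open.
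\begin{itemize}
\item[\textup{(a)}] $U\times V$ meets $E_W$ if and only if $N(U,V)\cap N(W,W)\neq\emptyset$.
\item[\textup{(b)}] $E_W=\overline{S(W\times W)}$. In particular, $E_W$ is invariant.
\item[\textup{(c)}] The sets $E_W$ form a downward directed family with intersection $\RP$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma~\ref{commute}(a), the three sets
\[
N(U,W)\cap N(V,W),\qquad N(U,V)\cap N(W,W),\qquad N(W,U)\cap N(W,V)
\]
are all empty or all nonempty. The first is nonempty exactly when $U\times V$ meets $S^{-1}(W\times W)$, and the third exactly when $U\times V$ meets $S(W\times W)$. This proves (a) and (b).

By (a), Lemma~\ref{commute}(b) with $B=W_1\times W_2$ gives $E_Z\subseteq E_{W_1}\cap E_{W_2}$. Every neighbourhood of the diagonal contains some $W\times W$, so $\bigcap_W E_W\subseteq\RP$. Conversely, $\alpha=S^{-1}(W\times W)$ is an open neighbourhood of the diagonal with $S^{-1}\alpha\subseteq\alpha$, so $\RP\subseteq\overline\alpha=E_W$.
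\end{proof}

Lemmas~\ref{commute}(b) and~\ref{graphs}(a),(c) together give
\begin{equation}\label{link}
N(U,A)\cap N(B,B)\ne\emptyset
\quad\text{if $(x,y)\in\RP$ and $U\ni x$, $A\ni y$, $B\subseteq X^k$ are open.}
\end{equation}

The next lemma is the main step. Its second conclusion is used only for Theorem~\ref{B}.

\begin{lemma}[Exchange]\label{exchange}
Let $(x,y),(z,y)\in\RP$, and let $U\ni x$, $V\ni z$ and $W$ be open. There are open sets $U'\subseteq U$ and $V'\subseteq V$ with
\[
U'\times V'\subseteq E_W\qquad\text{and}\qquad\{y\}\times V'\subseteq E_W.
\]
\end{lemma}

\begin{proof}
Call a tuple $(a_0,\dots,a_k)$ \emph{independent} if $(a_i,a_j)\notin E_W$ whenever $i\ne j$. Take $F$ as in (M1). Each $f^{-1}W$ contains at most one entry of an independent tuple, so such tuples have length at most $|F|$. Let $k+1$ be the greatest length that occurs. If $k=0$, then $E_W=X^2$ and we are done. Otherwise let $I\subseteq X\times X^k$ be the set of independent tuples of this length. Since $E_W$ is closed and invariant, $I$ is open and $S^{-1}I\subseteq I$.

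Choose an open box $A\times B\subseteq I$, with $A\subseteq X$ and $B\subseteq X^k$. We may assume $y\in A$: choose $s$ with $sy\in A$, and replace the box by its preimage under $s$, which is nonempty by (M2). Now apply \eqref{link} twice:
\begin{align*}
&\text{choose } r\in N(U,A)\cap N(B,B), &&\text{and put } U'=U\cap r^{-1}A,\quad B'=B\cap r^{-1}B;\\
&\text{choose } t\in N(V,A)\cap N(B',B'), &&\text{and put } V'=V\cap t^{-1}A,\quad B''=B'\cap t^{-1}B'.
\end{align*}
These four sets are open. Let $u\in U'$, $v\in V'$ and $b\in B''$. The tuples $r(u,b)$, $t(v,b)$ and $(y,b)$ lie in $A\times B$. Hence $(u,b)$, $(v,b)$ and $(y,b)$ are independent. But $(u,v,b)$ and $(y,v,b)$ are too long to be independent, so $(u,v)\in E_W$ and $(y,v)\in E_W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
\emph{$\RP$ is an equivalence relation.} By Lemma~\ref{graphs} it is closed, invariant, reflexive and symmetric. If $(x,y),(z,y)\in\RP$, then by Lemma~\ref{exchange} every neighbourhood of $(x,z)$ meets every $E_W$. These sets are closed, so $(x,z)\in\RP$. Thus $Y=X/\RP$ is a minimal compact Hausdorff $S$-system. Let $\pi\colon X\to Y$ be the quotient map.

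\smallskip
\emph{$Y$ is equicontinuous.} Let $\beta\subseteq Y^2$ be an open set containing the diagonal. Its preimage in $X^2$ is open and contains $\RP$. By Lemma~\ref{graphs}(c) and compactness, this preimage contains some $E_W$. So $Q=(\pi\times\pi)E_W$ is a closed invariant subset of $\beta$.

By (M1), finitely many closed sets $\pi\big(\overline{f^{-1}W}\big)$ cover $Y$. A finite union of nowhere dense sets is nowhere dense, so one of them contains an open set $Z$. Then $Z\times Z\subseteq Q$, and Lemma~\ref{graphs}(b), applied to $Y$, gives
\[
E_Z=\overline{S(Z\times Z)}\subseteq Q.
\]
Hence the interior $\alpha$ of $Q$ contains the diagonal, and $S\alpha\subseteq Q\subseteq\beta$. So $Y$ is equicontinuous, and $\seq\subseteq\RP$.

\smallskip
\emph{$Y$ is the largest equicontinuous factor.} Let $\rho\colon X\to Y'$ be an equicontinuous factor, and let $\beta$ be a closed neighbourhood of the diagonal of $Y'$. By equicontinuity of $Y'$ and continuity of $\rho$, there is an open $W\subseteq X$ with $S(\rho W\times\rho W)\subseteq\beta$. By Lemma~\ref{graphs},
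\[
(\rho\times\rho)\RP\subseteq(\rho\times\rho)\overline{S(W\times W)}\subseteq\beta .
\]
As $Y'$ is Hausdorff, the intersection of all such $\beta$ is the diagonal. So $\rho$ is constant on $\RP$-classes and factors through $\pi$. In particular, $\RP\subseteq\seq$.
\end{proof}

\section{Proof of Theorem~\ref{B}}

The refinement needs one more lemma, which lets us keep the point $x$ fixed. It can be viewed as a local analogue of the density of proximal cells in weakly mixing systems \cite{AK}.

\begin{lemma}\label{fix}
If $V,W\subseteq X$ are open and $\{x\}\times V\subseteq E_W$, then $sx\in V$ for some $s\in N(W,W)$.
\end{lemma}

\begin{proof}
Put $P=N(W,W)$, and take a finite $F\subseteq S$ with $X=\bigcup_{f\in F}f^{-1}V$. Choose $g\in S$ for which
\[
F_g=\{f\in F:fg\in P\}
\]
has the greatest size. Pick $f_0\in F$ such that $s=f_0g$ satisfies $sx\in V$. We show that $s\in P$.

For $f\in F_g$ the set $W_f=W\cap(fg)^{-1}W$ is open. Lemma~\ref{commute}(b), applied to the product of these sets, gives an open $Z$ with $N(Z,Z)\subseteq N(W_f,W_f)$ for all $f\in F_g$. (If $F_g$ is empty, take $Z=X$.) If $r\in N(W_f,W_f)$, then $fgr\in P$. So each $r\in N(Z,Z)$ satisfies $F_g\subseteq F_{gr}$, and hence $F_g=F_{gr}$ by maximality. It therefore suffices to find $r\in N(Z,Z)$ with $sr\in P$, for then $f_0\in F_{gr}=F_g$.

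Choose $t\in S$ with $tsx\in Z$. The pair $t(x,sx)$ lies in $s^{-1}Z\times Z$, and it lies in $E_W$ by invariance. By the definition of $E_W$, there are $a\in s^{-1}Z$, $b\in Z$ and $h\in S$ with $ha,hb\in W$. The open set $Z\cap h^{-1}W$ contains $b$, so we can choose $r\in S$ with $rsa\in Z\cap h^{-1}W$. Then $r$ maps $sa\in Z$ into $Z$, and $sr$ maps $ha\in W$ into $W$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Syndetic sets are nonempty, so the stated condition puts $(x,y)$ in every $E_W$, and hence in $\RP$.

Conversely, let $(x,y)\in\RP$, and let $V\ni y$ and $W$ be open. Lemma~\ref{exchange}, with $(y,x,y)$ in place of $(x,y,z)$, gives an open $V'\subseteq V$ with $\{x\}\times V'\subseteq E_W$. By Lemma~\ref{fix} there is $t\in S$ such that $tx\in V$ and $W'=W\cap t^{-1}W$ is nonempty. If $sx\in W'$, then $sx\in W$ and $stx\in sV\cap W$. So the set in the theorem contains $\{s:sx\in W'\}$, which is syndetic by (M1).
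\end{proof}

\begin{remark}
Theorem C of \cite{BDGL} states that commuting minimal actions of commutative semigroups $S$ and $T$ on $X$ have the same regionally proximal relation. This also follows at once. Let $(x,y)\in\RP_S$, and let $U\ni x$, $V\ni y$ and $W$ be open. Then $N_S(U,W)\cap N_S(V,W)\neq\emptyset$. Choosing $t$ from $T$ in the proof of Lemma~\ref{commute}(a) gives $N_T(U,V)\cap N_T(W,W)\ne\emptyset$. So $(x,y)\in\RP_T$ by Lemma~\ref{graphs}, and the reverse inclusion is symmetric. We do not revisit the separate results of \cite{BDGL} on natural extensions.
\end{remark}

\end{document}
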